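\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Rad}{Rad}

\begin{document}
\title{On Schr\"odinger observability from thick sets over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{43A25, 43A70, 93B07, 35Q41}

\begin{abstract}
The free Schr\"odinger equation on the line is observable from a measurable set exactly when the set is thick. Whether thickness suffices in dimension $d\ge2$ is an open problem. We solve its analogue over the local fields $\F_q((X^{-1}))$, $q$ odd, and the answer is negative. For every $d\ge 2$ and every nondegenerate quadratic symbol, there is a set occupying an arbitrarily large proportion of each unit ball which is not observable in any time. The failure is a borderline one: for anisotropic symbols in the plane, holes of density $(\log R)^{-C}$ cannot hide a solution with frequencies at most $R$. The Euclidean problem is not settled here.
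\end{abstract}
\maketitle

\section{Introduction}

\subsection{Observability from thick sets}
Let $U_t=e^{it\Delta}$ be the Schr\"odinger group on $\R^d$. A measurable set $E$ is \emph{observable in time $T$} if
\begin{equation}\label{obs}
\|u\|_2^2\le C\int_{|t|\le T}\int_E|U_tu(x)|^2\,dx\,dt\qquad\text{for all }u\in L^2
\end{equation}
with some $C<\infty$. It is \emph{thick} if there are $\gamma,r>0$ such that $|E\cap B|\ge\gamma|B|$ for all balls $B$ of radius $r$. Observable sets are thick, and for $d=1$ the converse holds \cite{HWW,MPS}.

\begin{question}
Let $d\ge2$. Is every thick set observable in some time? Is this true at least when $\gamma$ is close to $1$?
\end{question}

The question makes sense over any local field. Let $q$ be an odd prime power and let $K=\F_q((X^{-1}))$, with absolute value $|x|=q^{\deg x}$. We have
\[
K=P\oplus\OO,\qquad P=X\F_q[X],\qquad \OO=\{x:|x|\le1\},
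\]
and we write $[x]$ for the component of $x$ in $P$. Fix a nontrivial additive character $\psi$ of $\F_q$, let $\ell(x)$ be the coefficient of $X^1$ in $x$, and put $\chi=\psi\circ\ell$. Then $\chi(x\xi)=1$ for all $x\in\OO$ if and only if $\xi\in\OO$. Haar measure is normalized by $|\OO|=1$, the space $K^d$ carries the maximum norm, and all radii are powers of $q$. For a nondegenerate quadratic form $Q$ on $K^d$, the Schr\"odinger group is
\[
U_tu(x)=\int_{K^d}\widehat u(\xi)\,\chi\big(x\cdot\xi+tQ(\xi)\big)\,d\xi,\qquad
\widehat u(\xi)=\int_{K^d}u(x)\chi(-x\cdot\xi)\,dx,\qquad t\in K.
\]
Observability is again defined by \eqref{obs}. We call $F\subset K^d$ \emph{$(\delta,r)$-thin} if $|F\cap B|\le\delta|B|$ for every ball $B$ of radius $r$. Such a set is also $(\delta,r')$-thin for all $r'\ge r$.

Two simple obstructions should be set aside. If a finite sum of characters has all its frequencies in one level set of $Q$, then its restriction to a large enough ball evolves for $|t|\le T$ by a scalar factor. The sum $\chi(Xx_1)-\chi(-Xx_1)$ vanishes on a thick set with $\gamma=1/q$, so over $K$ one has to assume that $\gamma$ is large. If $Q$ has a nontrivial zero, then sums over finite subgroups of a null line have arbitrarily thin supports. The substantial case is therefore that of $\gamma$ close to $1$ and of an \emph{anisotropic} form, meaning that $Q(\xi)\ne0$ for $\xi\neq0$. Such forms are the counterparts of $|\xi|^2$. An example is $\xi_1^2-a\xi_2^2$ with a nonsquare $a\in\F_q$. Our main result covers this case.

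\begin{theorem}\label{main}
Let $d\ge2$, let $Q$ be any nondegenerate quadratic form on $K^d$, and let $\delta>0$. There is an open and closed set $E\subset K^d$ such that
\begin{itemize}
\item[(i)] $|E\cap B|\ge1-\delta$ for every unit ball $B$;
\item[(ii)] for every fixed $r$, we have $|E\cap B(x,r)|/|B(x,r)|\to1$ as $|x|\to\infty$;
\item[(iii)] $E$ is not observable in any time $T<\infty$.
\end{itemize}
\end{theorem}

This answers the question over every local field of odd positive characteristic. It does not answer it over $\R$ or $\mathbb Q_p$, and Section~\ref{why} indicates the step that is unavailable there. It does show that an affirmative answer over $\R$, even for $\gamma$ close to $1$, cannot be obtained by arguments that also work over $K$.

\subsection{Earlier work: Euclidean and ultrametric}
The characterization of observable sets on the real line is due to Huang, Wang and Wang \cite{HWW} and to Martin and Pravda-Starov \cite{MPS}. Su, Sun and Yuan \cite{SSY} proved that the time can be taken arbitrarily small. In higher dimensions, the sufficient conditions that we know of require more than thickness. T\"aufer \cite{Ta} treated periodic open sets. Le Balc'h and Martin \cite{LM} treated periodic measurable sets in the plane, following the work of Burq and Zworski \cite{BZ} on the torus. Further sufficient conditions were recently given by Green and Kleinhenz \cite{GK}.

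Schr\"odinger groups with non-Archimedean space and time variables go back to Vladimirov and Volovich \cite{VV}. Ultrametric fields are also used in Fourier restriction theory, where they have the advantage that wave packets have no tails; see, for example, Guo, Li and Yung \cite{GLY}. We have not seen the observability question discussed in this setting.

Our construction uses tubes that overlap heavily at some times and are disjoint at others, an idea familiar from Fefferman's work on the ball multiplier \cite{Fe71}. Kakeya sets of measure zero over $\F_q[[X^{-1}]]$ were built from additive maps by Dummit and Hablicsek \cite{DH}, and random Kakeya constructions appear in the work of Bateman and Katz \cite{BK}. Overlap alone is of no use to us, because each tube fills the unit balls that it meets. We choose the phases so that overlapping wave packets form a degenerate Gauss sum, which vanishes on most of the ball. One such choice succeeds for a small fixed proportion of the times. The main point is that the attempt can be repeated on the remaining times without undoing the earlier successes.

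\subsection{A consequence and two positive results}
The first consequence is that the Logvinenko--Sereda inequality does not hold uniformly for neighborhoods of the level sets of $Q$, however narrow these neighborhoods are.

\begin{corollary}\label{annuli}
Let $E$ be the set in Theorem~\ref{main}. For all $w,\varepsilon>0$ there are $\lambda\in K$ and a nonzero $g\in L^2(K^d)$ such that
\[
\supp\widehat g\subset\{\xi:|Q(\xi)-\lambda|\le w\}
\qquad\text{and}\qquad
\|g\|_{L^2(E)}\le\varepsilon\|g\|_2 .
\]
\end{corollary}

The next theorem is proved by standard methods. Its first part shows that the assumption $d\ge2$ is needed. Its second part shows that, for anisotropic forms in the plane, any example as in Theorem~\ref{main} must involve frequencies of size at least $\exp(c\delta^{-c})$.

\begin{theorem}\label{positive}
Let $F\subset K^d$ be $(\delta,1)$-thin.
\begin{itemize}
\item[(a)] If $d=1$ and $\delta<1/2$, then $K\setminus F$ is observable in some time.
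\item[(b)] If $d=2$, $Q$ is anisotropic, and $\widehat u$ is supported in $\{|\xi|\le R\}$, $R\ge3$, then
\[
\int_{\OO}\int_F|U_tu|^2\,dx\,dt\le C\delta^{1/2}(\log R)^C\|u\|_2^2,
\]
where $C$ depends only on $q$ and $Q$.
\end{itemize}
\end{theorem}

\section{The proof}

Theorem~\ref{main} is proved in Sections~\ref{reduction}--\ref{exhaust}, and the other statements in Sections~\ref{average} and~\ref{logs}. A \emph{test function} is a locally constant function with compact support. The Fourier transform and the operators $U_t$ preserve this class.

\subsection{Turning a coordinate into a clock}\label{reduction}
The theorem will follow from a statement in dimension one, in which the holes are allowed to depend on time.

\begin{proposition}\label{moving}
Let $d=1$ and $Q(\xi)=\xi^2/2$. For all $\delta,\varepsilon>0$ and all radii $r,T$, there are a test function $f$ with $\|f\|_2=1$ and a compact open set $G\subset\{|t|\le T\}$ such that $|\{|t|\le T\}\setminus G|\le\varepsilon$ and $\supp U_tf$ is $(\delta,r)$-thin for every $t\in G$.
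\end{proposition}

\begin{lemma}\label{still}
Assume Proposition~\ref{moving}. Let $d\ge2$ and let $Q$ be nondegenerate. For all $\delta,\varepsilon,r,T$ there are $u$ with $\|u\|_2=1$ and a compact open $(\delta,r)$-thin set $F\subset K^d$ such that
\[
\int_{|t|\le T}\int_{K^d\setminus F}|U_tu|^2\,dx\,dt\le\varepsilon .
\]
\end{lemma}

\begin{proof}
An invertible linear map $L$ takes $(\delta,r)$-thin sets to $(\delta,C_Lr)$-thin sets, since a ball of radius $C_Lr$ is a disjoint union of translates of $L(B(0,r))$. As all the parameters are arbitrary, we may change variables linearly and rescale time. So assume that
\[
Q(\xi)=\tfrac12\xi_1^2+\tfrac a2\xi_2^2+Q'(\xi'),\qquad a\ne0,\quad \xi'\in K^{d-2}.
\]

Take $f$ and $G$ from Proposition~\ref{moving}, and write $f_t$ for the one-dimensional evolution of $f$. Since $\widehat f$ has compact support, there is $\kappa>0$ such that $t\mapsto f_t$ and $\one_G$ are constant on balls of radius $\kappa$. Choose a radius $\rho$ so large that $T|a|\le\rho^2$ and $T|Q'(\xi')|\le1$ for $|\xi'|\le1/\rho$. Then choose $\Lambda\in K$ with $|a\Lambda|\ge\rho/\kappa$, and put
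\[
u(x)=\rho^{-(d-1)/2}f(x_1)\,\chi(\Lambda x_2)\,\one_{\{|x_2|\le\rho\}}\one_{\{|x'|\le\rho\}} .
\]
On the support of $\widehat u$ we have $|\xi_2-\Lambda|\le1/\rho$ and $|\xi'|\le1/\rho$. For $|t|\le T$, the terms $ta(\xi_2-\Lambda)^2/2$ and $tQ'(\xi')$ therefore lie in $\OO$, and
\[
|U_tu(x)|=\rho^{-(d-1)/2}|f_t(x_1)|\,\one_{\{|x_2+a\Lambda t|\le\rho\}}\one_{\{|x'|\le\rho\}} .
\]

Let $\theta(x)=-x_2/(a\Lambda)$ and
\[
F=\{x:\ \theta(x)\in G,\ \ x_1\in\supp f_{\theta(x)},\ \ |x'|\le\rho\}.
\]
This set is compact and open, and it is $(\delta,r)$-thin by Fubini's theorem. If $|t|\le T$ and $U_tu(x)\ne0$, then $|\theta(x)-t|\le\kappa$. Hence $\supp U_tu\subset F$ for all $t\in G$. The remaining times contribute at most $\varepsilon$ to the integral.
\end{proof}

To deduce Theorem~\ref{main}, apply the lemma for each $n\ge1$ with the parameters $\delta/n$, $1/n$, $q^{-n}$, $q^n$. Translate the resulting pairs $(u_n,F_n)$ so that $F_n$ lies outside $B(0,q^n)$ and at distance greater than $1$ from $F_1,\dots,F_{n-1}$. Put $E=K^d\setminus\bigcup_nF_n$.

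The union is locally finite, so $E$ is open and closed. A unit ball meets at most one $F_n$, which gives (i). The index of that set tends to infinity when the ball does. This gives (ii) for $r\le1$, and hence for all $r$. Finally,
\begin{equation}\label{hidden}
\int_{|t|\le T}\int_E|U_tu_n|^2\,dx\,dt\le\frac1n\qquad\text{whenever }q^n\ge T,
\end{equation}
which gives (iii).

It remains to prove Proposition~\ref{moving}. Until the end of Section~\ref{exhaust}, we have $d=1$ and $Q(\xi)=\xi^2/2$.

\subsection{Wave packets indexed by a vector space}
For $y,\xi\in P$ let $\varphi_{y,\xi}(x)=\one_{\OO}(x-y)\chi(x\xi)$. This is a unit vector whose Fourier transform is supported in $\xi+\OO$. Expanding $(\xi+\eta)^2$ for $\eta\in\OO$ gives
\begin{equation}\label{packet}
U_t\varphi_{y,\xi}(x)=\one_{\OO}(x-y+t\xi)\,\chi(x\xi+t\xi^2/2),\qquad t\in\OO .
\end{equation}

Fix an integer $s\ge0$. By a \emph{configuration} we mean a triple $(W,y,b)$, where $W$ is a finite-dimensional $\F_q$-subspace of $X^sP$, the map $y:W\to P$ is $\F_q$-linear, and $b:W\times W\to\F_q$ is a symmetric bilinear form. It defines the test function
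\begin{equation}\label{data}
f=(\#W)^{-1/2}\sum_{\xi\in W}\psi\big(\tfrac12b(\xi,\xi)\big)\,\varphi_{y(\xi),\xi}.
\end{equation}
The summands have disjoint spectra, so $\|f\|_2=1$. For $t\in\OO$ put
\[
y_t(\xi)=y(\xi)-[t\xi],\qquad b_t(\xi,\eta)=b(\xi,\eta)+\ell(t\xi\eta),
\]
and
\[
W_t=\ker y_t,\qquad Z_t=\Rad(b_t|_{W_t}).
\]
Here the radical $\Rad\beta$ of a symmetric form $\beta$ on a space $V$ is $\{v\in V:\beta(v,V)=0\}$. Two packets occupy the same unit ball at time $t$ exactly when their frequencies differ by an element of $W_t$. The space $Z_t$ measures how much they cancel there.

\begin{lemma}\label{gauss}
If $t\in\OO$ and $\dim Z_t\ge k$, then $\supp U_tf$ is $(q^{-k},q^{-s})$-thin.
\end{lemma}

\begin{proof}
By \eqref{packet},
\[
U_tf(x)=(\#W)^{-1/2}\sum_{\xi\in W:\ y_t(\xi)=[x]}\psi\big(\tfrac12b_t(\xi,\xi)+\ell(x\xi)\big).
\]
Let $x$ vary in a ball $B$ of radius $q^{-s}$. Then $[x]$ is constant, and the range of summation is either empty or a fixed coset $\xi_0+W_t$. Only the second case needs attention.

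Replacing $\xi$ by $\xi+\zeta$, where $\zeta\in Z_t$, permutes this coset and multiplies every term by $\psi(b_t(\xi_0,\zeta)+\ell(x\zeta))$. If $U_tf(x)\ne0$, this factor must equal $1$ for all $\zeta\in Z_t$. Its argument is $\F_q$-linear in $\zeta$, and therefore
\begin{equation}\label{constraints}
\ell(x\zeta)=-b_t(\xi_0,\zeta)\qquad\text{for all }\zeta\in Z_t .
\end{equation}

Every nonzero $\zeta\in W$ has degree greater than $s$. Thus $h=X^{1-\deg\zeta}$ satisfies $|h|\le q^{-s}$ and $\ell(h\zeta)\ne0$. It follows that the linear map $h\mapsto\ell(h\,\cdot\,)$ takes $B(0,q^{-s})$ onto the dual space of $Z_t$. The solutions of \eqref{constraints} therefore make up exactly the proportion $q^{-\dim Z_t}$ of $B$.
\end{proof}

Our task is now one of linear algebra: we need a configuration for which $Z_t$ is large at nearly all times.

\subsection{The radical of a random extension}
The rank distribution of a random symmetric matrix over a finite field is classical \cite{Ma}. We need a lower bound for the probability of a large radical when a corner of the matrix is prescribed. It is essential that the bound does not depend on the size of this corner.

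\begin{lemma}\label{matrix}
Let $k\ge1$, and let $V_0\subset V$ be finite-dimensional spaces over $\F_q$ with $\dim V/V_0\ge k$. Let $\beta_0$ be a symmetric form on $V_0$ with $\dim\Rad\beta_0<k$. If $\beta$ is a uniformly random symmetric extension of $\beta_0$ to $V$, then
\[
\mathbb P(\dim\Rad\beta\ge k)\ge\tfrac12q^{-2k^2}.
\]
\end{lemma}

\begin{proof}
Choose $V_1\supset V_0$ of codimension $k$ in $V$, and let $Z=\Rad(\beta|_{V_1})$. For $v\in V_1\setminus V_0$, the functional $\beta(v,\cdot)$ on $V_1$ is uniformly distributed, so $\mathbb P(v\in Z)=1/\#V_1$. Also, $Z\cap V_0\subset\Rad\beta_0$. Hence $\mathbb E\,\#Z\le1+q^{k-1}$. By Markov's inequality, $\dim Z\le k$ with probability at least $1/2$.

Fix $\beta|_{V_1}$ with $\dim Z\le k$, and let $e_1,\dots,e_k$ span a complement of $V_1$. With probability at least $q^{-k^2}$, all the functionals $\beta(e_i,\cdot)$ vanish on $Z$. In that case there are $v_i\in V_1$ with $\beta(e_i-v_i,V_1)=0$, and they can be chosen using only $\beta|_{V\times V_1}$.

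Given this restriction, the entries $\beta(e_i,e_j)$, $i\le j$, are still independent and uniform. The same is then true of $\beta(e_i-v_i,e_j-v_j)$, so these all vanish with probability $q^{-k(k+1)/2}\ge q^{-k^2}$. When they do, the $k$ independent vectors $e_i-v_i$ belong to $\Rad\beta$.
\end{proof}

\subsection{Collisions in a prescribed ball of times}
We say that $(W',y',b')$ \emph{extends} $(W,y,b)$ if $W'\supset W$ and $y',b'$ restrict to $y,b$. The next lemma is the main step.

\begin{lemma}[Extension lemma]\label{extend}
Let $(W,y,b)$ be a configuration, and let $J\subset\OO$ be a ball on which $\dim Z_t<k$. There is an extension $(W',y',b')$ such that
\begin{itemize}
\item[(a)] $Z'_t=Z_t$ for every $t\in\OO\setminus J$;
\item[(b)] $|\{t\in J:\dim Z'_t\ge k\}|\ge\frac14q^{-2k^2}|J|$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $J=B(t_0,q^{-j})$ with $j\ge0$. Let $P_l$ denote the $l$-dimensional space spanned by $X,\dots,X^l$. Choose $n\ge\max(s,j)$ so large that $W$ and $y(W)$ lie in $P_{n-j}$. Then
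\begin{equation}\label{old}
y_t(W)\subset P_{n-j}\qquad\text{for all }t\in\OO .
\end{equation}
Put $m=2kq^{n+k}$, let $\eta_i=X^{n+i}$ for $1\le i\le m$, and define
\[
W'=W\oplus\operatorname{span}(\eta_1,\dots,\eta_m),\qquad y'(\eta_i)=[t_0\eta_i]+z_i ,
\]
where the $z_i$ are independent and $z_i$ is uniform in $P_{n-j+i}$. Independently of these, let $b'$ be a uniformly random symmetric extension of $b$ to $W'$. At time $t$ we have
\[
v_i:=y'_t(\eta_i)=z_i-[(t-t_0)\eta_i].
\]

\emph{Times outside $J$.} Here $\deg(t-t_0)=-j+e$ for some $e\ge1$. Whatever the $z_i$ are, $v_i$ has degree exactly $n-j+i+e$. These degrees are distinct and greater than $n-j$. By \eqref{old}, no nontrivial linear combination of the $v_i$ lies in $y_t(W)$. Thus $W'_t=W_t$. The forms $b'_t$ and $b_t$ agree on this space, so (a) holds for every outcome.

\emph{Times inside $J$.} Fix $t\in J$. Now $[(t-t_0)\eta_i]\in P_{n-j+i}$, so the $v_i$ are independent and $v_i$ is uniform in $P_{n-j+i}$. Let
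\[
S_i=y_t(W)+\operatorname{span}(v_1,\dots,v_i)\subset P_{n-j+i},\qquad
N_i=\#\{l\le i: v_l\in S_{l-1}\}.
\]
Then $\dim S_i=\dim S_0+i-N_i$, and the rank--nullity formula gives $N_m=\dim W'_t/W_t$. As long as $N_{i-1}<k$, we have
\[
\mathbb P(v_i\in S_{i-1}\mid v_1,\dots,v_{i-1})=q^{\dim S_{i-1}-(n-j+i)}\ge q^{-n-k}.
\]
If the sequence $v_i$ is continued indefinitely, the first index at which $N_i=k$ therefore has expectation at most $kq^{n+k}=m/2$. Consequently,
\begin{equation}\label{hits}
\mathbb P(\dim W'_t/W_t\ge k)\ge\tfrac12 .
\end{equation}

Condition on the $z_i$, which determine $W'_t$. The form $b'_t$ differs from $b'$ by a fixed form, so it is a uniform symmetric extension of $b_t$ to $W'$. Since $W'_t\cap W=W_t$, a basis of a complement of $W_t$ in $W'_t$ is linearly independent modulo $W$. Include it, together with a basis of $W$, in a basis of $W'$. In this basis one sees that $b'_t|_{W'_t}$ is a uniform symmetric extension of $b_t|_{W_t}$. Lemma~\ref{matrix} and \eqref{hits} now yield
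\[
\mathbb P(\dim Z'_t\ge k)\ge\tfrac14q^{-2k^2}\qquad\text{for every }t\in J .
\]
Integrating over $J$, we find an outcome for which (b) holds.
\end{proof}

\subsection{Exhausting the remaining times}\label{exhaust}
We can now prove Proposition~\ref{moving}. Suppose first that $T=1$. Fix $k\ge1$ and $s\ge0$ with $q^{-k}\le\delta$ and $q^{-s}\le r$. Call $t\in\OO$ \emph{bad} for a configuration if $\dim Z_t<k$.

If $W\subset P_l$, then $y_t$ and $b_t$ are constant on balls of radius $q^{-2l}$. The bad times thus form a finite disjoint union of balls $J_1,\dots,J_M$. Apply Lemma~\ref{extend} to $J_1$, then apply it to the new configuration and $J_2$, and so on. By (a), each step leaves $Z_t$ unchanged outside the ball being treated. In particular, the hypothesis of the lemma remains valid for the later balls, and no time that was already good is lost. By (b), the $M$ steps multiply the measure of the bad set by at most $1-\frac14q^{-2k^2}$.

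Start from $W=\{0\}$ and perform this procedure $\nu$ times. The resulting configuration has a bad set of measure at most $(1-\frac14q^{-2k^2})^\nu$, which is less than $\varepsilon$ for large $\nu$. Let $G$ be its complement in $\OO$, and define $f$ by \eqref{data}. Lemma~\ref{gauss} gives the proposition for $T=1$.

For general $T$, take $\alpha\in K$ with $|\alpha|^2\ge T$. Apply the case $T=1$ with $\varepsilon/|\alpha|^2$ and $r/|\alpha|$ in place of $\varepsilon$ and $r$. The identity
\[
U_t\big(f(\cdot/\alpha)\big)(x)=(U_{t/\alpha^2}f)(x/\alpha)
\]
shows that $|\alpha|^{-1/2}f(\cdot/\alpha)$ and $\alpha^2G\cap\{|t|\le T\}$ have the required properties. This completes the proofs of Proposition~\ref{moving} and Theorem~\ref{main}.

\subsection{Averaging in time}\label{average}
We return to general $d$ and $Q$. Let $T$ be a power of $q$, and let $\lambda$ run over representatives of the cosets of $B(0,1/T)$ in $K$. Write $u=\sum_\lambda u_\lambda$, where $\widehat{u_\lambda}$ is the restriction of $\widehat u$ to $\{|Q(\xi)-\lambda|\le1/T\}$. For $|t|\le T$ we have $U_tu_\lambda=\chi(t\lambda)u_\lambda$, and these characters of $t$ are orthogonal on $B(0,T)$. Hence, for every measurable set $S$,
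\begin{equation}\label{planch}
\frac1T\int_{|t|\le T}\int_S|U_tu|^2\,dx\,dt=\sum_\lambda\int_S|u_\lambda|^2,
\qquad \|u\|_2^2=\sum_\lambda\|u_\lambda\|_2^2 .
\end{equation}

\begin{proof}[Proof of Corollary~\ref{annuli}]
Take $T\ge1/w$, $S=E$, and $u=u_n$ with $n$ large. By \eqref{hidden}, the left side of the first identity in \eqref{planch} is less than $\varepsilon^2$. So some nonzero $u_\lambda$ satisfies $\|u_\lambda\|_{L^2(E)}\le\varepsilon\|u_\lambda\|_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{positive}(a)]
Rescale time so that $Q(\xi)=\xi^2$, and take $T=1$. If $|\xi^2-\eta^2|\le1$, then $|\xi-\eta|\le1$ or $|\xi+\eta|\le1$. The spectrum of $u_\lambda$ therefore meets at most two cosets of $\OO$. On each unit ball $B$, the function $u_\lambda$ is a combination of at most two orthonormal characters, so that $|u_\lambda|^2\le2\int_B|u_\lambda|^2$ on $B$. It follows that $\int_F|u_\lambda|^2\le2\delta\|u_\lambda\|_2^2$. Now \eqref{planch} gives \eqref{obs} for $E=K\setminus F$, with $C=(1-2\delta)^{-1}$.
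\end{proof}

\subsection{Why must the frequencies be so high?}\label{logs}
In this section $d=2$, the form $Q$ is anisotropic, and constants depend only on $q$ and $Q$. By compactness and homogeneity, $c|\xi|^2\le|Q(\xi)|\le C|\xi|^2$. We write $\langle\xi,\eta\rangle=Q(\xi+\eta)-Q(\xi)-Q(\eta)$.

For a compact open subgroup $H\supset\OO^2$, let $M_H$ be the operator of averaging over the cosets of $H$. It is the Fourier multiplier $\one_{H^\perp}$. Set
\[
\mathcal N_H(g)=\int_{K^2}\big(M_H|g|^4\big)^{1/2}dx,\qquad \mathcal N=\mathcal N_{\OO^2}.
\]
Then $\mathcal N^{1/2}$ is a norm, and $\mathcal N\le\mathcal N_H$ by Jensen's inequality. If $F$ is $(\delta,1)$-thin, the Cauchy--Schwarz inequality on unit balls gives $\int_F|g|^2\le\delta^{1/2}\mathcal N(g)$.

In view of \eqref{planch}, Theorem~\ref{positive}(b) follows from the next lemma, since only $|\lambda|\le CR^2$ can occur. The proof iterates the $L^4$ argument of Fefferman and C\'ordoba \cite{Fe73,Co}.

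\begin{lemma}\label{cordoba}
If $\widehat g$ is supported in $A=\{\xi:|Q(\xi)-\lambda|\le1\}$, then
\[
\mathcal N(g)\le C\big(\log(3+|\lambda|)\big)^C\|g\|_2^2 .
\]
\end{lemma}

\begin{proof}
For a radius $V\ge1$, let $\mathcal K(V)$ be the best constant in the inequality $\mathcal N(g)\le\mathcal K(V)\|g\|_2^2$ for functions whose spectrum lies in the intersection of $A$ with a ball of radius $V$. For such functions, $|g|$ is constant on balls of radius $1/V$, and therefore $\mathcal K(V)\le V$. This settles the case of bounded $\lambda$.

Assume that $\rho=|\lambda|^{1/2}$ is large. Then $|\xi|$ is comparable to $\rho$ on $A$. We claim that there are constants $c_0>0$ and $C_1\ge1$ such that
\begin{equation}\label{recursion}
\mathcal K(V)\le C\,\mathcal K(V')\qquad\text{for }1\le V\le c_0\rho,
\end{equation}
where $V'$ is the least power of $q$ that is at least $C_1\sqrt V$. Once $V$ exceeds a constant, we have $V'\le V^{2/3}$. So $O(\log\log\rho)$ applications of \eqref{recursion} give $\mathcal K(V)\le C(\log\rho)^C$ in this range. Since $A$ is covered by boundedly many disjoint balls of radius at most $c_0\rho$, the lemma will follow from the triangle inequality.

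To prove the claim, let $\widehat g$ be supported in $A\cap B(\xi_0,V)$, where $\xi_0\in A$. Put
\[
D=\{e\in\OO^2:|\langle\xi_0,e\rangle|\le V\},\qquad H=D^\perp .
\]
Suppose that $\xi_1,\dots,\xi_4\in A\cap B(\xi_0,V)$ and that $e=\xi_1+\xi_2-\xi_3-\xi_4$ lies in $D$. With $v=\xi_3-\xi_1$ and $w=\xi_4-\xi_1$, we have
\[
Q(\xi_1)+Q(\xi_2)-Q(\xi_3)-Q(\xi_4)=\langle v,w\rangle+\langle\xi_1+v+w,e\rangle+Q(e).
\]
Hence $|\langle v,w\rangle|\le CV$. We show that this implies
\begin{equation}\label{pairing}
\min(|v|,|w|)\le C_1\sqrt V .
\end{equation}
We may assume that $|v|,|w|\ge1$. Write $v=v'+v''$, where $\langle\xi_1,v'\rangle=0$ and $v''$ is a multiple of $\xi_1$. From $\xi_1,\xi_1+v\in A$ we get $|\langle\xi_1,v\rangle|\le C|v|^2$, so that $|v''|\le C|v|^2/\rho\le Cc_0|v|$. Decompose $w$ in the same way. The vectors $v'$ and $w'$ are collinear, and thus $\langle v',w'\rangle^2=4Q(v')Q(w')$. For small $c_0$ it follows that
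\[
|\langle v,w\rangle|=|\langle v',w'\rangle+\langle v'',w''\rangle|\ge c|v||w|,
\]
which proves \eqref{pairing}.

Split $g=\sum_\tau g_\tau$ according to the partition of frequency space into balls $\tau$ of radius $V'$. By \eqref{pairing}, the average $M_H(g_{\tau_1}g_{\tau_2}\overline{g_{\tau_3}g_{\tau_4}})$ vanishes unless $(\tau_3,\tau_4)$ is a permutation of $(\tau_1,\tau_2)$. Therefore $M_H|g|^4\le2M_H(\sum_\tau|g_\tau|^2)^2$, and Minkowski's inequality gives
\begin{equation}\label{square}
\mathcal N(g)\le\mathcal N_H(g)\le\sqrt2\sum_\tau\mathcal N_H(g_\tau).
\end{equation}

It remains to replace $\mathcal N_H$ by $\mathcal N$ on the right. Let $\xi_\tau$ be a point of the spectrum of $g_\tau$. Every other point $\xi$ of this spectrum satisfies
\[
|\langle\xi_\tau,\xi-\xi_\tau\rangle|=|Q(\xi)-Q(\xi_\tau)-Q(\xi-\xi_\tau)|\le CV.
\]
So $|\langle\xi_\tau,e\rangle|\le CV$ for all $e$ in the spectrum of $|g_\tau|^4$. Since $|\xi_\tau-\xi_0|\le V$, the spectrum of $M_{\OO^2}|g_\tau|^4$ lies in
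\[
D'=\{e\in\OO^2:|\langle\xi_0,e\rangle|\le C_2V\},
\]
where we take the constant $C_2$ to be a power of $q$. The index of $D$ in $D'$ is at most $C_2$. Thus each coset of $H$ splits into at most $C_2$ pieces of equal measure, on each of which $M_{\OO^2}|g_\tau|^4$ is constant. It follows that
\[
\mathcal N_H(g_\tau)\le C_2^{1/2}\mathcal N(g_\tau)\le C_2^{1/2}\mathcal K(V')\|g_\tau\|_2^2 .
\]
Summing over $\tau$ in \eqref{square} proves \eqref{recursion}.
\end{proof}

\subsection{Where the characteristic is used}\label{why}
Positive characteristic enters through the finite additive groups $W\subset K$. They can be enlarged by an element of arbitrarily large size without acquiring elements of intermediate size, and the position of the new packet can be chosen freely. This is what allows Lemma~\ref{extend} to protect the times outside $J$ while every local sum remains an exact Gauss sum. The chance of success then does not deteriorate from one attempt to the next.

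The real line has no nontrivial finite subgroups, and the finite subgroups of $\mathbb Q_p/\mathbb Z_p$ form a single chain. We do not know whether Proposition~\ref{moving} has an analogue over either field, and Theorem~\ref{main} should not be read as evidence that it does.

\end{document}
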